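\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\Lw}[1]{\mc{L}_{#1,\omega}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\LT}{{\L}o\'s--Tarski}

\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{Infinitary Logic Has No \LT{} Theorem Beyond $\Lw{\omega_1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A sentence of finitary logic, or of $\Lw{\omega_1}$, is preserved under extensions exactly when it is equivalent to an existential sentence. We prove that this fails in $\Lw{\infty}$ and in every $\Lw{\kappa}$ with $\kappa>\omega_1$: there is a sentence of $\Lw{\omega_2}$ which is preserved under extensions but is not equivalent to any infinitary sentence with finitely many alternations of quantifiers. Lyndon's positivity theorem fails as well, while the homomorphism preservation theorem survives in $\Lw{\infty}$. We also show that, for regular $\kappa$, passing from $\Lw{\kappa}$ to $\Lw{\infty}$ never saves alternations if and only if $\kappa$ is $\omega$ or strongly inaccessible. Along the way we answer the three questions left open by Harrison-Trainor and Kretschmer.
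\end{abstract}

\section{Introduction}\label{section:introduction}

A preservation theorem says that some semantic property of a sentence always has a syntactic explanation. The basic example is the \LT{} theorem: a sentence of finitary logic $\Lw{\omega}$ is preserved under extensions if and only if it is equivalent to an existential sentence. (Dually, it is preserved under substructures if and only if it is equivalent to a universal sentence.) In the same way, Lyndon's theorem \cite{Lyndon59} matches surjective homomorphisms with positive sentences, and the homomorphism preservation theorem matches arbitrary homomorphisms with existential positive sentences. The usual proofs use compactness. Nevertheless, Malitz \cite{Malitz69} and L\'opez-Escobar \cite{LopezEscobar65} showed that the theorems of \LT{} and of Lyndon remain true in $\Lw{\omega_1}$, where countable conjunctions and disjunctions are allowed.

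These theorems concern the bottom of a hierarchy. Following Harrison-Trainor and Kretschmer \cite{HTK}, call a formula $\exists_n$ if it has $n$ alternating blocks of quantifiers, starting with existential ones, where conjunctions and disjunctions of any size are free of charge. The existential formulas are the $\exists_1$ formulas. The main theorem of \cite{HTK} says that a finitary formula which is equivalent to an $\exists_n$ formula of $\Lw{\infty}$ is equivalent to a finitary $\exists_n$ formula. (See also Keisler's earlier work \cite{Keisler65} on finite approximations.) In their phrase, infinitary logic has no expressive efficiency over finitary logic.

What happens in the larger languages $\Lw{\kappa}$, and in their union $\Lw{\infty}$? The proofs for $\Lw{\omega_1}$ go through interpolation, which fails when $\kappa>\omega_1$ \cite{Malitz71}. But this only removes a proof. Malitz \cite{Malitz69} also found a \emph{set} of $\Lw{\omega_1}$ sentences, preserved under substructures, with no universal axiomatization in $\Lw{\omega_1}$; but that set becomes a universal sentence in $\Lw{\omega_2}$. In \cite[Section 4.2]{HTK} it is left open to what degree the \LT{} theorem fails in $\Lw{\kappa}$. Our main result is that it fails at once, and that no number of extra alternations repairs it.

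\begin{restatable}{theorem}{maintheorem}\label{theorem:main}
There is a sentence $\varphi$ of $\Lw{\omega_2}$, in a finite relational signature containing a unary symbol $P$, with the following properties.
\begin{enumerate}
\item $\varphi$ is preserved under injective homomorphisms. In particular, it is preserved under extensions and under enlarging $P$.
\item $\varphi$ is not equivalent to an $\exists_n$ sentence of $\Lw{\infty}$, for any $n<\omega$.
\item $\varphi$ is not equivalent to a sentence of $\Lw{\infty}$ in which $P$ occurs only positively.
\end{enumerate}
\end{restatable}

\begin{restatable}{corollary}{maincorollary}\label{corollary:main}
The \LT{} theorem holds for $\Lw{\kappa}$ if and only if $\kappa\leq\omega_1$, and the same is true of Lyndon's theorem. Both theorems fail for $\Lw{\infty}$.
\end{restatable}

\noindent The idea is that the truth of an infinitary sentence is absolute between models of set theory, while being preserved under extensions is not. We write down a condition on families of subsets of $\omega$ which is monotone because of the pigeonhole principle for $\omega_1$. Once $\omega_1$ has been collapsed, a structure satisfying the condition embeds into one which does not. An existential sentence would still be preserved in the generic extension, so none can express the condition. Nesting the construction defeats every level $\exists_n$. Forcing is only a tool here: all of our results are theorems of ZFC.

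The closest earlier results that we know for strong logics are positive. Barwise and van Benthem \cite{BvB99} obtained preservation theorems for $\Lw{\infty}$ by replacing maps with back-and-forth systems of finite partial maps; Theorem \ref{theorem:main} shows that some such replacement is needed. Esp\'indola \cite{Espindola} gave versions of the theorems of \LT{} and Lyndon for the countable fragment of Vaught's closed game logic.

We next determine the exact range of the main theorem of \cite{HTK}. One might expect it to extend to $\Lw{\omega_1}$, as it does for $n=1$ by Malitz's theorem. In fact, what matters about $\omega$ is that it is a regular strong limit cardinal.

\begin{restatable}{theorem}{efficiencytheorem}\label{theorem:efficiency}
Let $\kappa$ be an infinite regular cardinal. The following are equivalent:
\begin{enumerate}
\item $\kappa=\omega$, or $\kappa$ is strongly inaccessible.
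\item Let $n\geq 1$, and let $\sigma$ and $\varphi$ be sentences of $\Lw{\kappa}$ in a signature of size less than $\kappa$. If $\varphi$ is equivalent in all models of $\sigma$ to an $\exists_n$ sentence of $\Lw{\infty}$, then it is equivalent in all models of $\sigma$ to an $\exists_n$ sentence of $\Lw{\kappa}$.
\end{enumerate}
Moreover, if these conditions fail, then some sentence of $\Lw{\kappa}$ is logically equivalent to an $\exists_2$ sentence of $\Lw{\infty}$, but not to an $\exists_n$ sentence of $\Lw{\kappa}$ for any $n<\omega$.
\end{restatable}

\noindent So $\Lw{\infty}$ has unbounded expressive efficiency over $\Lw{\omega_1}$. Combined with Corollary \ref{corollary:main}, the theorem shows that finitary logic is the only $\Lw{\kappa}$ which satisfies both the \LT{} theorem and the theorem of \cite{HTK}.

Two preservation theorems do survive. The first completes an analogy with finite model theory. Over finite structures, the theorems of \LT{} and Lyndon fail \cite{Tait59,AjtaiGurevich87}, the former at every level of alternation \cite{DawarSankaran21}, while the homomorphism preservation theorem holds \cite{Rossman08}. The same pattern occurs in $\Lw{\infty}$.

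\begin{restatable}{theorem}{homtheorem}\label{theorem:homomorphism}
In a relational signature, a sentence of $\Lw{\infty}$ of quantifier rank $\alpha$ which is preserved under homomorphisms is equivalent to an existential positive sentence of quantifier rank at most $\alpha$.
\end{restatable}

\noindent The method here is Rossman's \cite{Rossman08} (see also \cite{AbramskyReggio}); we only carry it through transfinite ranks.

The second concerns elementary extensions. Theorem 1.3 of \cite{HTK} says that a formula of $\Lw{\omega_1}$ which transfers across elementary extensions is equivalent to a countable Boolean combination of finitary formulas. That paper leaves open whether this is true for $\kappa>\omega_1$, and whether an $\exists_n$ formula may need both $\exists_n$ and $\forall_n$ formulas in the combination. We answer both questions.

\begin{restatable}{theorem}{elementarytheorem}\label{theorem:elementary}
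Let $\kappa$ be an uncountable regular cardinal, and let $T$ be a finitary theory in a signature of size less than $\kappa$. Let $\psi(\ol{x})$ be a formula of $\Lw{\kappa}$ such that, whenever $\mc{A}\preceq\mc{B}$ are models of $T$ and $\ol{a}\in\mc{A}$, we have $\mc{A}\models\psi(\ol{a})$ if and only if $\mc{B}\models\psi(\ol{a})$.
\begin{enumerate}
\item $\psi$ is equivalent in all models of $T$ to a formula built from finitary formulas using negations, and conjunctions and disjunctions of size less than $\kappa$. If $\psi$ is $\exists_n$ (resp.\ $\forall_n$), then the finitary formulas can be taken to be $\exists_n$ (resp.\ $\forall_n$).
\item If $\kappa=\omega_1$, then in addition the negations can be avoided.
\end{enumerate}
\end{restatable}

\section{Preliminaries}

\subsection{Languages and Maps}

Throughout, $\kappa$ is an infinite regular cardinal. The language $\Lw{\kappa}$ allows the conjunction and disjunction of any set of fewer than $\kappa$ formulas with finitely many free variables in total, and $\Lw{\infty}$ is the union of these languages. Singular cardinals give nothing new, because a conjunction of singular size can be regrouped into a smaller number of smaller conjunctions. If $\kappa$ is uncountable, then by regularity, for each formula of $\Lw{\kappa}$ a single infinite $\mu<\kappa$ bounds the sizes of all its conjunctions and disjunctions.

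Structures are nonempty, and equalities are atomic formulas. We keep negations in front of atomic formulas only, so that $\neg\theta$ denotes the formal negation of $\theta$. A formula is \emph{positive} if it has no negations, and \emph{existential positive} if it also has no universal quantifiers. A symbol \emph{occurs only positively} if it is never negated. Quantifier rank is an ordinal, obtained by adding one at each quantifier and taking suprema at conjunctions and disjunctions.

A map $f\colon\mc{A}\to\mc{B}$ \emph{preserves} $\theta(\ol{x})$ if $\mc{A}\models\theta(\ol{a})$ implies $\mc{B}\models\theta(f(\ol{a}))$. A \emph{homomorphism} preserves the atomic formulas, and an \emph{embedding} also preserves their negations. The formulas preserved by a given map are closed under conjunctions, disjunctions and existential quantifiers. If the map is surjective, they are closed under universal quantifiers too.

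We use one fact about forcing. If a structure $\mc{A}$ and a formula $\theta$ of $\Lw{\infty}$ belong to the universe $V$, then the truth of $\mc{A}\models\theta(\ol{a})$ is the same in $V$ as in any generic extension $V[G]$. This is an immediate induction on $\theta$.

\subsection{\texorpdfstring{Counting Alternations}{Counting Alternations}}

The class $\exists_0=\forall_0$ consists of the quantifier-free formulas. The class $\exists_{n+1}$ is the closure of $\forall_n$ under conjunctions, disjunctions and existential quantifiers, and $\forall_{n+1}$ is the closure of $\exists_n$ under conjunctions, disjunctions and universal quantifiers. Up to moving negations inward, these are the classes of \cite{HTK}. Negation exchanges $\exists_n$ with $\forall_n$, and both classes are contained in $\exists_{n+1}\cap\forall_{n+1}$.

To show that a formula is not $\exists_{n+1}$ we use a variant of Keisler's sandwiches \cite{Keisler60}. Every embedding is a \emph{$0$-embedding}. An embedding $f\colon\mc{A}\to\mc{B}$ is an \emph{$(n+1)$-embedding} if, for every finite $X\subseteq A$, there is an $n$-embedding $g\colon\mc{B}\to\mc{A}$ with $g(f(a))=a$ for all $a\in X$. Isomorphisms are $n$-embeddings for every $n$.

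\begin{lemma}\label{lemma:sandwich}
An $n$-embedding preserves all $\exists_{n+1}$ formulas of $\Lw{\infty}$.
\end{lemma}

\begin{proof}
It suffices to show that an $n$-embedding $f\colon\mc{A}\to\mc{B}$ preserves the $\forall_n$ formulas. We argue by induction on $n$, the case $n=0$ being clear. Let $n>0$, let $\theta$ be $\forall_n$, and suppose that $\mc{B}\models\neg\theta(f(\ol{a}))$. Choose an $(n-1)$-embedding $g\colon\mc{B}\to\mc{A}$ with $g(f(\ol{a}))=\ol{a}$. By induction $g$ preserves the $\exists_n$ formula $\neg\theta$, so $\mc{A}\models\neg\theta(\ol{a})$.
\end{proof}

\section{A Monotone Quantifier Which Is Not Positive}\label{section:quantifier}

\subsection{Crowded Families}

Fix infinite sets $S_\alpha\subseteq\omega$, for $\alpha<\omega_1$, such that $S_\alpha\cap S_\beta$ is finite whenever $\alpha\neq\beta$, and such that each $k<\omega$ belongs to infinitely many $S_\alpha$. For example, identify $\omega$ with the tree $2^{<\omega}$ and take $\omega_1$ distinct branches, among them all the branches which are eventually zero.

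A \emph{family} is a function $m\colon Y\to\mc{P}(\omega)$ on some set $Y$. We say that $m$ is \emph{crowded} if at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item For some finite $K\subseteq\omega$, infinitely many $y\in Y$ have $m(y)\subseteq K$.
\item For uncountably many $\alpha<\omega_1$, there is $y\in Y$ such that $m(y)$ is an infinite subset of $S_\alpha$.
\end{enumerate}
The family $\alpha\mapsto S_\alpha$ on $\omega_1$ is crowded, and the family $k\mapsto\{k\}$ on $\omega$ is not. Shrinking the sets $m(y)$ can destroy (b). The point of the definition is that it can only do so by creating (a).

\begin{lemma}\label{lemma:crowded}
Let $m\colon Y\to\mc{P}(\omega)$ and $m'\colon Y'\to\mc{P}(\omega)$ be families, and let $f\colon Y\to Y'$ be an injection with $m'(f(y))\subseteq m(y)$ for all $y\in Y$. If $m$ is crowded, then so is $m'$.
\end{lemma}

\begin{proof}
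If $m$ satisfies (a), then so does $m'$. Suppose that $m$ satisfies (b). Choose an uncountable $I\subseteq\omega_1$ and, for $\alpha\in I$, an element $y_\alpha$ such that $m(y_\alpha)$ is an infinite subset of $S_\alpha$. An infinite set is contained in at most one $S_\alpha$, so the $y_\alpha$ are distinct, and hence so are the $f(y_\alpha)$.

If $m'(f(y_\alpha))$ is infinite for uncountably many $\alpha\in I$, then $m'$ satisfies (b). Otherwise it is finite for uncountably many $\alpha\in I$. There are only countably many finite subsets of $\omega$, so one of them occurs infinitely often, and $m'$ satisfies (a).
\end{proof}

We can regard crowdedness as a quantifier. Given formulas $\delta(y)$ and $\pi_k(y)$ for $k<\omega$, possibly with finitely many other free variables, let $\mathsf{Q}y\,[\delta;(\pi_k)_k]$ be the disjunction of
\[ \bigvee_{j<\omega}\ \bigwedge_{l<\omega}\ \exists^{\geq l}y\ \Big(\delta(y)\wedge\bigwedge_{k\geq j}\pi_k(y)\Big) \]
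and
\[ \bigwedge_{\beta<\omega_1}\ \bigvee_{\beta\leq\alpha<\omega_1}\exists y\ \Big(\delta(y)\wedge\bigwedge_{k\notin S_\alpha}\pi_k(y)\wedge\bigwedge_{j<\omega}\bigvee_{k\geq j}\neg\pi_k(y)\Big). \]
It says that the family $y\mapsto\{k:\neg\pi_k(y)\}$, on the set defined by $\delta$, is crowded. If $\delta$ and the $\pi_k$ are $\exists_n$ formulas of $\Lw{\omega_2}$, then it is an $\exists_{n+1}$ formula of $\Lw{\omega_2}$.

Call a formula \emph{monotone} if it is preserved by all injective homomorphisms (in $V$).

\begin{corollary}\label{corollary:monotone}
If $\delta$ and all the $\pi_k$ are monotone, then so is $\mathsf{Q}y\,[\delta;(\pi_k)_k]$.
\end{corollary}

\begin{proof}
An injective homomorphism maps the set defined by $\delta$ injectively into the set defined by $\delta$, and it can only shrink $\{k:\neg\pi_k(y)\}$. Apply Lemma \ref{lemma:crowded}.
\end{proof}

\subsection{A Generic Matching}

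Force with the finite partial injections $p$ from $\omega_1$ to $\omega$ such that $p(\alpha)\in S_\alpha$ for all $\alpha$ in the domain of $p$. Any $\alpha$ can be added to the domain of a condition, because $S_\alpha$ is infinite. Any $k$ can be added to the range, because $k$ lies in infinitely many $S_\alpha$. So the generic object is a bijection
\[ G\colon\omega_1^V\to\omega \qquad\text{with}\qquad \{G(\alpha)\}\subseteq S_\alpha \text{ for all $\alpha$.} \]
From now on $V[G]$ denotes this extension. All structures and formulas which we define belong to $V$, and only maps between structures will be taken from $V[G]$.

The following example already contains the main idea.

\begin{example}
In the signature with unary symbols $P_k$ for $k<\omega$, the sentence $\mathsf{Q}y\,[y=y;(P_k)_k]$ is monotone, but it is not equivalent to a sentence in which all the $P_k$ occur only positively.
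\end{example}

\begin{proof}
Let $\mc{A}$ have universe $\omega_1$, with $P_k(\alpha)$ if and only if $k\notin S_\alpha$. Let $\mc{B}$ have universe $\omega$, with $P_k(l)$ if and only if $k\neq l$. The sentence is true in $\mc{A}$ and false in $\mc{B}$. But $G$ is a bijective homomorphism from $\mc{A}$ to $\mc{B}$. So any sentence in which the $P_k$ occur only positively, and which is true in $\mc{A}$, is true in $\mc{B}$, first in $V[G]$ and hence in $V$.
\end{proof}

\subsection{Trees}

To nest the quantifier $\mathsf{Q}$ within a finite signature, we use certain structures which we call \emph{trees}. They have two binary relations $E$ and $F$, a unary relation $P$, and a constant for the \emph{root}. A single point with no edges, which may or may not satisfy $P$, is a tree. Given trees $\mc{T}_i$ for $i\in I$, each with a \emph{label} $\ell(i)<\omega$, their \emph{join} is the following tree. Take the disjoint union of the \emph{components} $\mc{T}_i$, and add a \emph{spine} of new elements $r_0,r_1,\dots$ not satisfying $P$. Add an $F$-edge from $r_k$ to $r_{k+1}$ for each $k$, and an $E$-edge from $r_{\ell(i)}$ to the root of $\mc{T}_i$ for each $i$. The root of the join is $r_0$. A join in which every label is $0$ is called a \emph{sum}.

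The existential positive formula
\[ E_k(x,y)\ =\ \exists z_0\cdots\exists z_k\ \Big(z_0=x\wedge\bigwedge_{j<k}F(z_j,z_{j+1})\wedge E(z_k,y)\Big) \]
holds of the root of a join and an element $y$ exactly when $y$ is the root of a component with label $k$.

A \emph{recolouring} is a root-preserving bijection between trees which is an isomorphism for $E$ and $F$ and which maps $P$ into $P$.

\begin{lemma}\label{lemma:joins}
Let $\mc{T}$ be a join of trees $(\mc{T}_i)_{i\in I}$, let $\mc{T}'$ be a join of trees $(\mc{T}'_j)_{j\in J}$, and let $h\colon I\to J$ be a bijection which preserves labels. Given maps $f_i\colon\mc{T}_i\to\mc{T}'_{h(i)}$, let $f\colon\mc{T}\to\mc{T}'$ be their union together with the identity on the spine. If every $f_i$ is an $n$-embedding, then so is $f$. If every $f_i$ is a recolouring, then so is $f$.
\end{lemma}

\begin{proof}
The only edges which lie neither within the spine nor within a component go from the spine to the roots of the components. This gives the claims about recolourings and $0$-embeddings. Suppose that the $f_i$ are $(n+1)$-embeddings, and let $X\subseteq T$ be finite. For each $i$, choose an $n$-embedding $g_i\colon\mc{T}'_{h(i)}\to\mc{T}_i$ which inverts $f_i$ on $X\cap T_i$. By induction, applied to $h^{-1}$, the $g_i$ combine into an $n$-embedding $\mc{T}'\to\mc{T}$, and it inverts $f$ on $X$.
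\end{proof}

Say that a formula $\theta(x)$ in the symbols $E,F,P$ \emph{looks forward} if its truth at an element depends only on the substructure of elements which can be reached from that element along $E$-edges and $F$-edges. Such a formula has the same truth value at the root of a component whether it is evaluated in the component or in the join. We write $\mc{T}\models\theta$ if $\theta$ holds of the root of $\mc{T}$. Define
\[ \theta^*(x)\ =\ \mathsf{Q}y\,\Big[E_0(x,y);\ \big(\exists z\,(E_k(y,z)\wedge\theta(z))\big)_k\Big]. \]
If $\theta$ looks forward, then so does $\theta^*$. If $\theta$ is monotone, then so is $\theta^*$, by Corollary \ref{corollary:monotone}. If $\theta$ is an $\exists_{n+1}$ formula of $\Lw{\omega_2}$, then $\theta^*$ is an $\exists_{n+2}$ formula of $\Lw{\omega_2}$.

The next lemma is the heart of the construction. It turns a map which goes from a false tree to a true tree into a map of the same kind which goes from a true tree to a false tree.

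\begin{lemma}\label{lemma:reversal}
Suppose that $\theta$ looks forward, and that $\mc{C}$ and $\mc{D}$ are trees with $\mc{C}\models\neg\theta$ and $\mc{D}\models\theta$. There are trees $\mc{A}$ and $\mc{B}$ with $\mc{A}\models\theta^*$ and $\mc{B}\models\neg\theta^*$ such that the following hold in $V[G]$.
\begin{enumerate}
\item If there is an $n$-embedding $\mc{C}\to\mc{D}$, then there is an $n$-embedding $\mc{A}\to\mc{B}$.
\item If there is a recolouring $\mc{C}\to\mc{D}$, then there is a recolouring $\mc{A}\to\mc{B}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $S\subseteq\omega$, let $\mc{T}_S$ be the join which has exactly one component with each label $k$, namely $\mc{C}$ if $k\in S$ and $\mc{D}$ if $k\notin S$. If $y$ is the root of $\mc{T}_S$, then $\exists z\,(E_k(y,z)\wedge\theta(z))$ fails exactly for $k\in S$. Let $\mc{A}$ be the sum of the $\mc{T}_{S_\alpha}$ for $\alpha<\omega_1$, and let $\mc{B}$ be the sum of the $\mc{T}_{\{k\}}$ for $k<\omega$. The family tested by $\theta^*$ is $\alpha\mapsto S_\alpha$ at the root of $\mc{A}$, and $k\mapsto\{k\}$ at the root of $\mc{B}$. So $\mc{A}\models\theta^*$ and $\mc{B}\models\neg\theta^*$.

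Now work in $V[G]$, and let $e\colon\mc{C}\to\mc{D}$ be an $n$-embedding. Whenever $S'\subseteq S$, Lemma \ref{lemma:joins} gives an $n$-embedding $\mc{T}_S\to\mc{T}_{S'}$: use $e$ on the components with labels in $S\setminus S'$, and the identity on the others. In particular there is an $n$-embedding $\mc{T}_{S_\alpha}\to\mc{T}_{\{G(\alpha)\}}$ for each $\alpha$. Applying Lemma \ref{lemma:joins} again, with $h=G$, we get an $n$-embedding $\mc{A}\to\mc{B}$. The same argument works for recolourings.
\end{proof}

To turn the map around once more, we use a step which is familiar from back-and-forth hierarchies. This is where an alternation is gained.

\begin{lemma}\label{lemma:jump}
Let $\mc{C}$ be the sum of $\omega$ copies of a tree $\mc{B}$, and let $\mc{D}$ be the same sum with one further component $\mc{A}$. If there is an $n$-embedding $\mc{A}\to\mc{B}$, then the inclusion $\mc{C}\to\mc{D}$ is an $(n+1)$-embedding.
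\end{lemma}

\begin{proof}
Let $X\subseteq C$ be finite, and choose $N$ such that $X$ does not meet the $i$th copy of $\mc{B}$ for any $i\geq N$. Define $g\colon\mc{D}\to\mc{C}$ as follows. It is the identity on the spine and on the copies of $\mc{B}$ with index less than $N$. It maps $\mc{A}$ into the $N$th copy by an $n$-embedding. For $i\geq N$, it maps the $i$th copy isomorphically onto the $(i+1)$st. Then $g$ fixes $X$, and it is an $n$-embedding by Lemma \ref{lemma:joins}.
\end{proof}

\section{Applications of the Quantifier}

\subsection{The Main Theorem}

\maintheorem*

\begin{proof}
Define formulas of $\Lw{\omega_2}$ by
\[ \theta_0(x)=\exists y\,(E_0(x,y)\wedge P(y)),\qquad \theta_{n+1}(x)=\exists y\,(E_0(x,y)\wedge\theta_n^*(y)). \]
By induction, $\theta_n$ and $\theta_n^*$ are monotone and look forward, $\theta_n$ is $\exists_{n+1}$, and $\theta_n^*$ is $\exists_{n+2}$. Let $R$ be a new unary symbol. In the signature $\{E,F,P,R\}$, let
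\[ \varphi_n=\exists x\,\exists y\,\big(R(x)\wedge E_n(x,y)\wedge\theta_n^*(y)\big),\qquad \varphi=\bigvee_{n<\omega}\varphi_n. \]
Then $\varphi$ is monotone, which is (1).

We construct trees $\mc{C}_n\models\neg\theta_n$ and $\mc{D}_n\models\theta_n$ such that, in $V[G]$, there is an $n$-embedding $\mc{C}_n\to\mc{D}_n$. Let $\mc{C}_0$ be the sum with no components, and let $\mc{D}_0$ be the sum whose only component is a point satisfying $P$. The inclusion is a $0$-embedding. Given $\mc{C}_n$ and $\mc{D}_n$, Lemma \ref{lemma:reversal} provides trees $\mc{A}_n\models\theta_n^*$ and $\mc{B}_n\models\neg\theta_n^*$ with an $n$-embedding $\mc{A}_n\to\mc{B}_n$ in $V[G]$. Let $\mc{C}_{n+1}$ be the sum of $\omega$ copies of $\mc{B}_n$, and let $\mc{D}_{n+1}$ be the same sum with one further component $\mc{A}_n$. Then $\mc{C}_{n+1}\models\neg\theta_{n+1}$ and $\mc{D}_{n+1}\models\theta_{n+1}$. By Lemma \ref{lemma:jump}, applied in $V[G]$, the inclusion is an $(n+1)$-embedding there.

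For a tree $\mc{T}$, let $\mc{T}^{[n]}$ be the join whose only component is $\mc{T}$, with label $n$, and interpret $R$ in it as holding of the root alone. Then $\varphi_m$ is false in $\mc{T}^{[n]}$ for $m\neq n$, and so
\[ \mc{T}^{[n]}\models\varphi\iff\mc{T}^{[n]}\models\varphi_n\iff\mc{T}\models\theta_n^*. \]
Thus $\varphi$ is true in $\mc{A}_n^{[n]}$ and false in $\mc{B}_n^{[n]}$. By Lemma \ref{lemma:joins}, in $V[G]$ there is an $n$-embedding $\mc{A}_n^{[n]}\to\mc{B}_n^{[n]}$. (The symbol $R$ makes no difference, since $R(x)$ just says that $x$ is the root.) Let $\psi$ be any $\exists_{n+1}$ sentence in $V$ which is true in $\mc{A}_n^{[n]}$. By absoluteness and Lemma \ref{lemma:sandwich}, $\psi$ is true in $\mc{B}_n^{[n]}$ in $V[G]$, and hence in $V$. So $\psi$ is not equivalent to $\varphi$. This proves (2).

For (3), let $\mc{C}$ be the sum whose only component is a point not satisfying $P$. Then $\mc{C}\models\neg\theta_0$, and there is a recolouring $\mc{C}\to\mc{D}_0$. By Lemmas \ref{lemma:reversal} and \ref{lemma:joins}, there are trees $\mc{A}$ and $\mc{B}$ such that $\mc{A}^{[0]}\models\varphi$, $\mc{B}^{[0]}\models\neg\varphi$, and in $V[G]$ there is a recolouring $\mc{A}^{[0]}\to\mc{B}^{[0]}$. A recolouring is surjective, and it preserves all atomic and negated atomic formulas other than $\neg P(x)$. So it preserves every sentence in which $P$ occurs only positively. By absoluteness, no such sentence is equivalent to $\varphi$.
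\end{proof}

The proof shows that the $\exists_{n+2}$ sentence $\varphi_n$ is not equivalent to an $\exists_{n+1}$ sentence. Thus the alternation hierarchy remains strict, from $\exists_1$ upwards, among the sentences which are preserved under extensions.

\subsection{The Classical Preservation Theorems}

\maincorollary*

\begin{proof}
For $\kappa=\omega$ the theorems are classical, and for $\kappa=\omega_1$ they are proved in \cite{Malitz69,LopezEscobar65}. Theorem \ref{theorem:main} refutes the \LT{} theorem in all the remaining cases. For Lyndon's theorem, add a binary symbol $N$ and consider
\[ \varphi'\ =\ \exists x\,N(x,x)\ \vee\ \big(\forall x\,\forall y\,(x=y\vee N(x,y))\wedge\varphi\big). \]
Let $f$ be a surjective homomorphism defined on a model of $\varphi'$. The first disjunct is preserved by $f$. Suppose that the second disjunct holds. If $f$ is not injective, then the first disjunct holds in the image. If $f$ is injective, then the second one does. So $\varphi'$ is preserved under surjective homomorphisms.

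Now interpret $N$ as inequality in the structures $\mc{A}^{[0]}$ and $\mc{B}^{[0]}$ used for Theorem \ref{theorem:main}(3). Then $\varphi'$ is true in the first and false in the second, while in $V[G]$ there is a surjective homomorphism from the first to the second. So $\varphi'$ is not equivalent to a positive sentence of $\Lw{\infty}$.
\end{proof}

\begin{remark}
The failure is not caused by a poor definition of ``existential''. Let $\psi$ be a sentence of any logic whose satisfaction relation is absolute between $V$ and $V[G]$, and suppose that $\psi$ is equivalent to $\varphi$ in $V$. Then in $V[G]$ the sentence $\psi$ is not preserved under extensions, as $\mc{A}_0^{[0]}$ and $\mc{B}_0^{[0]}$ show. So no class of such sentences can contain an equivalent of $\varphi$, if membership in the class persists to $V[G]$ and ZFC proves that its members are preserved under extensions.
\end{remark}

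\section{\texorpdfstring{Expressive Efficiency over $\Lw{\kappa}$}{Expressive Efficiency}}

We now prove Theorem \ref{theorem:efficiency}.

\efficiencytheorem*

The case $\kappa=\omega$ is Theorem 1.1 of \cite{HTK}. The other cases are Lemmas \ref{lemma:accessible} and \ref{lemma:inaccessible} below.

\subsection{Accessible Cardinals}

Our example uses only unary relations. In such a signature, $\Lw{\infty}$ can list all the quantifier-free types and so needs almost no alternations. A smaller language has to use quantifiers to run through the types.

\begin{lemma}\label{lemma:monadic}
In a signature consisting of unary relation symbols, every sentence of $\Lw{\infty}$ is equivalent to an $\exists_2$ sentence of $\Lw{\infty}$.
\end{lemma}

\begin{proof}
Consider the existential sentences $\exists^{\geq l}x\,t(x)$, where $l<\omega$ and $t(x)$ is a conjunction which decides every symbol of the signature at $x$. If two structures agree on all of these sentences, then the finite partial isomorphisms between them have the back-and-forth property, so the structures agree on all of $\Lw{\infty}$. Hence every sentence is equivalent to a disjunction of conjunctions of these sentences and their negations.
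\end{proof}

For the lower bound we evaluate a tree of alternating gates, as in Sipser's work on circuit depth \cite{Sipser83}. The category argument is a version of the forcing used by Miller \cite{Miller79} to bound Borel ranks from below.

\begin{lemma}\label{lemma:accessible}
Suppose that $\omega\leq\lambda<\kappa\leq 2^\lambda$. There is a sentence $\chi$ of $\Lw{\lambda^+}$, in a signature of $\lambda$ unary relation symbols, which is not equivalent to an $\exists_n$ sentence of $\Lw{\kappa}$ for any $n$. By Lemma \ref{lemma:monadic}, it is equivalent to an $\exists_2$ sentence of $\Lw{\infty}$.
\end{lemma}

\begin{proof}
The symbols are $P$, together with $H_h$ for $1\leq h<\omega$ and $P_{i,\xi}$ for $i<\omega$ and $\xi<\lambda$. Write $x\sim_j y$ for $\bigwedge_{i<j}\bigwedge_{\xi<\lambda}(P_{i,\xi}(x)\leftrightarrow P_{i,\xi}(y))$. For $j<h$ define
\[ \rho_{h,0}(x)=P(x),\qquad \rho_{h,j+1}(x)=\forall y\,\big(x\sim_{h-j-1}y\rightarrow\neg\rho_{h,j}(y)\big), \]
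and let $\chi=\bigvee_h\exists x\,(H_h(x)\wedge\rho_{h,h}(x))$.

Suppose towards a contradiction that $\chi$ is equivalent to an $\exists_h$ sentence $\psi$ of $\Lw{\kappa}$, where $h\geq1$. Choose an infinite $\mu<\kappa$ bounding the sizes of the conjunctions and disjunctions in $\psi$, and let $\nu=\mu^+$. Since $\nu\leq2^\lambda$, we can fix distinct sets $r_\beta\subseteq\lambda$ for $\beta<\nu$.

\emph{The structures.} Consider the sequences $t\in\nu^{\leq h}$, which we call nodes. The children of a node are its extensions by one term, and the \emph{height} of $t$ is $h-|t|$. Let $X$ be the set of functions $v\colon\nu^{\leq h}\to\{0,1\}$ which never give the value $1$ both to a node and to one of its children. For $v\in X$, let $\mc{M}_v$ be the structure on $\nu^h$ in which:
\begin{itemize}
\item $H_h$ holds everywhere, and $H_{h'}$ holds nowhere for $h'\neq h$;
\item $P_{i,\xi}(s)$ holds if and only if $i<h$ and $\xi\in r_{s(i)}$;
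\item $P(s)$ holds if and only if $v(s)=1$.
\end{itemize}
For $j\leq h$, we then have $s\sim_j s'$ if and only if $s\res j=s'\res j$. Call $v$ \emph{correct} if every node of positive height and value $0$ has a child of value $1$. If $v$ is correct, then by induction on $j$, the formula $\rho_{h,j}(s)$ holds in $\mc{M}_v$ exactly when $v(s\res(h-j))=1$. So for correct $v$,
\[ \mc{M}_v\models\chi\iff v(\emptyset)=1. \]

\emph{The topology.} A \emph{condition} is a function $p$ from a set of fewer than $\nu$ nodes to $\{0,1\}$ which never gives the value $1$ both to a node and to one of its children. Let $[p]=\{v\in X:p\subseteq v\}$. This set is nonempty, as we can extend $p$ by zeros. The sets $[p]$ are a basis for a topology on $X$. Call a set \emph{meager} if it is a union of at most $\nu$ nowhere dense sets.

No $[p]$ is meager. Indeed, given dense open sets $D_\xi$ for $\xi<\nu$, build an increasing sequence of conditions $p_\xi$ with $p_0=p$ and $[p_{\xi+1}]\subseteq D_\xi$, taking unions at limits. The union of the sequence, extended by zeros, lies in $[p]$ and in every $D_\xi$.

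The incorrect $v$ form a meager set. To see this, fix a node $t$ of positive height. The set of $v$ giving the value $1$ to $t$ or to one of its children is open. It is also dense: if $p$ does not give $t$ the value $1$, we can extend $p$ by giving the value $1$ to a child $t'$ of $t$ such that neither $t'$ nor any child of $t'$ is in the domain of $p$.

\emph{Local sets.} Call a subset of $X$ \emph{$j$-open} if it is a union of sets $[p]$ where $p$ is defined only on nodes of height at most $j$. Call it \emph{$j$-local} if it differs from a $j$-open set by a meager set. The $j$-open sets are closed under unions and, as $\nu$ is regular, under intersections of fewer than $\nu$ sets. So the $j$-local sets are closed under unions of at most $\nu$ sets and intersections of fewer than $\nu$ sets.

We claim that the complement of a $j$-local set is $(j+1)$-local. Let $U$ be $j$-open, and let $W$ be the interior of its complement. Since $X\setminus(U\cup W)$ is nowhere dense, it suffices to show that $W$ is $(j+1)$-open. Suppose that $[p]\cap U=\emptyset$, and let $p'$ be the restriction of $p$ to the nodes of height at most $j+1$. We show that $[p']\cap U=\emptyset$. If not, there is a condition $q$, defined only on nodes of height at most $j$, such that $[q]\subseteq U$ and $p'\cup q$ is a condition. Any node which is equal or adjacent to a node in the domain of $q$ has height at most $j+1$, so $p\cup q$ is also a condition. Then $[p\cup q]$ is a nonempty subset of $[p]\cap U$, which is a contradiction. This proves the claim.

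Let $\theta(\ol{x})$ be an $\exists_{j+1}$ formula whose conjunctions and disjunctions have size at most $\mu$, and let $\ol{s}$ be a tuple from $\nu^h$. Then $\{v:\mc{M}_v\models\theta(\ol{s})\}$ is $j$-local, by induction on $j$ and then on $\theta$. Atomic and negated atomic formulas define $0$-open sets. Conjunctions give intersections of fewer than $\nu$ sets. Disjunctions and existential quantifiers give unions of at most $\nu$ sets. Finally, for $j\geq1$, a $\forall_j$ formula defines the complement of a $(j-1)$-local set.

\emph{The contradiction.} It follows that $\{v:\mc{M}_v\models\psi\}$ is $(h-1)$-local. Since $\psi$ is equivalent to $\chi$, there is an $(h-1)$-open set $U$ which differs from $Z=\{v:v(\emptyset)=1\}$ by a meager set. As $Z$ is not meager, $U$ is nonempty. So $U$ contains some $[p]$ where $p$ is not defined at $\emptyset$, which has height $h$. Extend $p$ to a condition $p'$ with $p'(\emptyset)=0$. Then $[p']\subseteq U\setminus Z$, although $[p']$ is not meager.
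\end{proof}

\subsection{Inaccessible Cardinals}

We use the following bound on the well-orderings which an infinitary sentence can describe; see \cite{BarwiseKunen71} or \cite[Section VII.5]{Shelah90}. A similar use of the undefinability of well-order appears in \cite{BvB99}.

\begin{theorem}\label{theorem:pinning}
Let $\Theta$ be a sentence of $\Lw{\lambda^+}$ which implies that $(U,<)$ is a linear order. Suppose that for arbitrarily large $\alpha<(2^\lambda)^+$, there is a model of $\Theta$ in which $(U,<)$ has order type $\alpha$. Then there is a model of $\Theta$ in which $(U,<)$ has an infinite descending sequence.
\end{theorem}

\begin{lemma}\label{lemma:inaccessible}
If $\kappa$ is strongly inaccessible, then (2) of Theorem \ref{theorem:efficiency} holds.
\end{lemma}

\begin{proof}
For each $\alpha<\kappa$, there are fewer than $\kappa$ inequivalent formulas of $\Lw{\infty}$ of quantifier rank at most $\alpha$ in a given finite tuple of variables. This follows by induction on $\alpha$ from inaccessibility, because each such formula is a Boolean combination of atomic formulas and of quantifications of formulas of smaller rank. So by discarding redundant conjuncts and disjuncts, every $\exists_n$ formula of rank less than $\kappa$ can be turned into an equivalent $\exists_n$ formula of $\Lw{\kappa}$.

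Write $(\mc{A},\ol{a})\leq^\alpha_k(\mc{B},\ol{b})$ if every $\exists_k$ formula of rank at most $\alpha$ which is true of $\ol{a}$ is true of $\ol{b}$. These relations have the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $(\mc{A},\ol{a})\leq^\alpha_0(\mc{B},\ol{b})$, then $\ol{a}$ and $\ol{b}$ satisfy the same atomic formulas.
\item If $(\mc{A},\ol{a})\leq^\alpha_{k+1}(\mc{B},\ol{b})$, then $(\mc{B},\ol{b})\leq^\alpha_k(\mc{A},\ol{a})$.
\item If $(\mc{A},\ol{a})\leq^\alpha_{k+1}(\mc{B},\ol{b})$, $\beta<\alpha$ and $c\in A$, then $(\mc{A},\ol{a}c)\leq^\beta_{k+1}(\mc{B},\ol{b}d)$ for some $d\in B$.
\end{enumerate}
For (c), existentially quantify the conjunction of the $\exists_{k+1}$ formulas of rank at most $\beta$ true of $\ol{a}c$, taking one from each equivalence class.

Let $\varphi$ be equivalent, in all models of $\sigma$, to an $\exists_n$ sentence $\psi$ of $\Lw{\infty}$. Suppose first that for some $\alpha<\kappa$ there are no $\mc{A}\models\sigma\wedge\varphi$ and $\mc{B}\models\sigma\wedge\neg\varphi$ with $\mc{A}\leq^\alpha_n\mc{B}$. For each model $\mc{A}$ of $\sigma\wedge\varphi$, form the conjunction of the $\exists_n$ sentences of rank at most $\alpha$ true in $\mc{A}$. The disjunction of these conjunctions is equivalent to $\varphi$ in all models of $\sigma$. By the first paragraph it can be taken in $\Lw{\kappa}$, and we are done.

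So suppose that such a pair $\mc{A},\mc{B}$ exists for every $\alpha<\kappa$. Choose an infinite $\lambda<\kappa$ such that the signature has size at most $\lambda$ and $\sigma,\varphi\in\Lw{\lambda^+}$. Using two copies of the signature and countably many further symbols, write a sentence $\Theta$ of $\Lw{\lambda^+}$ which describes:
\begin{itemize}
\item structures $\mc{A}\models\sigma\wedge\varphi$ and $\mc{B}\models\sigma\wedge\neg\varphi$, and a linear order $(U,<)$;
\item relations $\leq^u_k$, for $u\in U$ and $k\leq n$, between tuples of equal length, both from $\mc{A}$ to $\mc{B}$ and from $\mc{B}$ to $\mc{A}$.
\end{itemize}
It says that these relations satisfy (a)--(c) in both directions, with elements of $U$ in place of ordinals, and that $\mc{A}\leq^u_n\mc{B}$ for all $u\in U$. For every $\alpha<\kappa$ there is a model of $\Theta$ in which $U$ has order type $\alpha$. Since $(2^\lambda)^+<\kappa$, Theorem \ref{theorem:pinning} gives a model with a descending sequence $u_0>u_1>\cdots$.

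In this model let $\leq_k$ be the union of the relations $\leq^{u_i}_k$ for $i<\omega$. These relations satisfy (a)--(c) with the superscripts erased. By induction on $k$ and then on formulas, $\leq_k$ preserves all $\exists_k$ formulas of $\Lw{\infty}$: (b) deals with the $\forall_{k-1}$ formulas, and (c) with existential quantifiers. But $\mc{A}\leq_n\mc{B}$, while $\mc{A}\models\psi$ and $\mc{B}\models\neg\psi$. This is a contradiction.
\end{proof}

\section{Preservation Theorems Which Survive}

\subsection{Preservation by Homomorphisms}

In this subsection the signature is relational, with all arities positive. By recursion on $\alpha$, write $(\mc{A},\ol{a})\to_\alpha(\mc{B},\ol{b})$ if every atomic formula true of $\ol{a}$ is true of $\ol{b}$, and for every $\beta<\alpha$ and $c\in A$ there is $d\in B$ with $(\mc{A},\ol{a}c)\to_\beta(\mc{B},\ol{b}d)$. This holds if and only if $\ol{b}$ satisfies the existential positive formula
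\[ \varepsilon^\alpha_{\mc{A},\ol{a}}(\ol{x})\ =\ \bigwedge\{\theta(\ol{x})\text{ atomic}:\mc{A}\models\theta(\ol{a})\}\ \wedge\ \bigwedge_{\beta<\alpha}\ \bigwedge_{c\in A}\exists y\ \varepsilon^\beta_{\mc{A},\ol{a}c}(\ol{x},y), \]
which has rank at most $\alpha$. Since conjunctions are taken over sets, for each $\alpha$ there is only a set of these formulas. The relation $\to_\alpha$ is transitive, it gets weaker as $\alpha$ decreases, and it holds whenever some homomorphism takes $\ol{a}$ to $\ol{b}$. We write $\rightleftarrows_\alpha$ when it holds in both directions.

A \emph{retraction} of $\mc{A}'$ onto a substructure $\mc{A}$ is a homomorphism $\mc{A}'\to\mc{A}$ which is the identity on $\mc{A}$. If one exists, then $(\mc{A}',\ol{a})\rightleftarrows_\alpha(\mc{A},\ol{a})$ for all $\alpha$ and all $\ol{a}\in\mc{A}$. By the \emph{union} of some structures we mean the union of their universes, with the union of their relations.

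\begin{lemma}\label{lemma:gluing}
Let $\mc{A}'$ be the union of $\mc{A}$ and $\mc{U}$, where $A\cap U$ consists of the entries of $\ol{a}$. Let $p\colon\mc{U}\to\mc{C}$ be a homomorphism, and suppose that $(\mc{A},\ol{a})\to_\beta(\mc{C},p(\ol{a}))$. Then $(\mc{A}',\ol{a}\,\ol{u})\to_\beta(\mc{C},p(\ol{a})p(\ol{u}))$ for all $\ol{u}\in\mc{U}$.
\end{lemma}

\begin{proof}
We show by induction on $\beta$ that $(\mc{A},\ol{a}\,\ol{e})\to_\beta(\mc{C},p(\ol{a})\ol{c})$ implies $(\mc{A}',\ol{a}\,\ol{e}\,\ol{u})\to_\beta(\mc{C},p(\ol{a})\,\ol{c}\,p(\ol{u}))$. The map $\ol{a}\,\ol{e}\mapsto p(\ol{a})\ol{c}$ agrees with $p$ on $A\cap U$, and every tuple in a relation of $\mc{A}'$ comes from $\mc{A}$ or from $\mc{U}$. So atomic formulas are preserved. A new element of $A$ is answered using the hypothesis, and a new element of $U$ is answered by its image under $p$. In either case the induction hypothesis applies.
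\end{proof}

\begin{lemma}\label{lemma:one-step}
Suppose that $(\mc{A},\ol{a})\rightleftarrows_\gamma(\mc{C},\ol{c})$, that $\beta<\gamma$, and that $d\in C$. There are a structure $\mc{A}'$ which retracts onto $\mc{A}$ and an element $v\in A'$ with $(\mc{A}',\ol{a}v)\rightleftarrows_\beta(\mc{C},\ol{c}d)$.
\end{lemma}

\begin{proof}
The formula $\varepsilon=\varepsilon^\beta_{\mc{C},\ol{c}d}(\ol{x},y)$ is built from atomic formulas by conjunctions and existential quantifiers. Give each occurrence of a quantifier its own variable. Make the set of all the variables into a structure $\mc{U}$ by imposing the atomic formulas which occur in $\varepsilon$, identifying variables as the equalities require. Let $\ol{u},v$ be the classes of $\ol{x},y$. A tuple in any structure satisfies $\varepsilon$ if and only if it is the image of $\ol{u}v$ under a homomorphism from $\mc{U}$.

In particular, there is a homomorphism $p\colon\mc{U}\to\mc{C}$ taking $\ol{u}v$ to $\ol{c}d$. Since $(\mc{C},\ol{c})\to_\gamma(\mc{A},\ol{a})$, there is also a homomorphism $q\colon\mc{U}\to\mc{A}$ taking $\ol{u}$ to $\ol{a}$. The tuples $\ol{u}$, $\ol{c}$ and $\ol{a}$ satisfy the same equalities. So we may assume that $\ol{u}=\ol{a}$, and that $U$ and $A$ are otherwise disjoint. Let $\mc{A}'$ be the union of $\mc{A}$ and $\mc{U}$. The identity on $\mc{A}$ and the map $q$ together form a retraction onto $\mc{A}$. We have $\mc{A}'\models\varepsilon(\ol{a},v)$, which says that $(\mc{C},\ol{c}d)\to_\beta(\mc{A}',\ol{a}v)$. The other direction is Lemma \ref{lemma:gluing}.
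\end{proof}

Following Rossman, call $\mc{A}$ \emph{$\alpha$-extendable} if, whenever $\gamma\leq\alpha$ in Lemma \ref{lemma:one-step}, we can take $\mc{A}'=\mc{A}$.

\begin{lemma}\label{lemma:extendable}
For every $\mc{A}$ and $\alpha$, some $\alpha$-extendable structure $\mc{A}^+$ retracts onto $\mc{A}$.
\end{lemma}

\begin{proof}
The conclusion of Lemma \ref{lemma:one-step} depends on $(\mc{C},\ol{c}d)$ only through the formula $\varepsilon^\beta_{\mc{C},\ol{c}d}$. So over a given structure there is only a set of requirements to meet. Let $\mc{A}_0=\mc{A}$. Given $\mc{A}_i$, choose an extension as in Lemma \ref{lemma:one-step} for each requirement over $\mc{A}_i$, making these extensions disjoint outside $\mc{A}_i$. Let $\mc{A}_{i+1}$ be their union with $\mc{A}_i$. It retracts onto $\mc{A}_i$, and also onto each of the chosen extensions. Let $\mc{A}^+=\bigcup_{i<\omega}\mc{A}_i$. Composing retractions, $\mc{A}^+$ retracts onto each $\mc{A}_i$, and hence onto each chosen extension. Therefore a requirement over $\mc{A}^+$ at a tuple from $\mc{A}_i$ is a requirement over $\mc{A}_i$, and the element chosen for it still works in $\mc{A}^+$.
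\end{proof}

\homtheorem*

\begin{proof}
Suppose that $\mc{M}$ and $\mc{N}$ are $\alpha$-extendable and that $(\mc{M},\ol{a})\rightleftarrows_\gamma(\mc{N},\ol{b})$, where $\gamma\leq\alpha$. Then $\ol{a}$ and $\ol{b}$ satisfy the same formulas of rank at most $\gamma$. This is an induction on formulas, in which extendability supplies the witnesses for quantifiers.

Let $\varphi$ be the given sentence. We claim that if $\mc{A}\models\varphi$ and $\mc{A}\to_\alpha\mc{B}$, then $\mc{B}\models\varphi$. Let $\mc{D}$ be the disjoint union of $\mc{A}$ and $\mc{B}$. Then $\mc{D}\rightleftarrows_\alpha\mc{B}$ by Lemma \ref{lemma:gluing}. So $\mc{D}^+\rightleftarrows_\alpha\mc{B}^+$, and these two structures agree on $\varphi$. There are homomorphisms $\mc{A}\to\mc{D}^+$ and $\mc{B}^+\to\mc{B}$, which proves the claim. It follows that $\varphi$ is equivalent to the disjunction of the set of sentences $\varepsilon^\alpha_{\mc{A}}$ for $\mc{A}\models\varphi$.
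\end{proof}

The existential positive sentence may be much longer than $\varphi$. We do not know whether it can be found in $\Lw{\omega_2}$ whenever $\varphi$ is in $\Lw{\omega_2}$.

\subsection{Preservation by Elementary Extensions}

We need two known results. The first is the characterization obtained in \cite{HTK} by forcing with elementary extensions.

\begin{theorem}[{\cite[Theorem 1.2]{HTK}}]\label{theorem:HTK}
Let $T$ be a finitary theory, and let $\psi$ be a formula of $\Lw{\infty}$ which transfers in both directions across elementary extensions of models of $T$. Then $\psi$ is equivalent in all models of $T$ to a disjunction of conjunctions of finitary formulas. If $\psi$ is $\exists_n$ (resp.\ $\forall_n$), these formulas can be taken to be $\exists_n$ (resp.\ $\forall_n$).
\end{theorem}

The disjunction here may be too large for the language of $\psi$. To shrink it, we carry out a Henkin construction inside the logic. For part (2) we also use the following separation theorem. For a countable set $\Gamma$, a subset of $\mc{P}(\Gamma)$ is \emph{positive Borel} if it is obtained from the sets $\{S:\gamma\in S\}$, for $\gamma\in\Gamma$, by countable unions and intersections.

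\begin{theorem}[Dyck; see {\cite[Section 28]{Kechris95}}]\label{theorem:Dyck}
If $X$ and $Y$ are disjoint analytic subsets of $\mc{P}(\Gamma)$, and $X$ is closed under supersets, then some positive Borel set contains $X$ and is disjoint from $Y$.
\end{theorem}

\elementarytheorem*

\begin{proof}
Replacing $\ol{x}$ by constants, we may assume that $\psi$ is a sentence. Let $\Gamma$ be the set of all finitary sentences, of the finitary $\exists_n$ sentences, or of the finitary $\forall_n$ sentences, according to the case. By Theorem \ref{theorem:HTK}, if $\mc{A}$ and $\mc{B}$ are models of $T$, and every sentence of $\Gamma$ true in $\mc{A}$ is true in $\mc{B}$, then
\begin{equation}\label{equation:transfer}
\mc{A}\models\psi\ \Longrightarrow\ \mc{B}\models\psi. \tag{$*$}
\end{equation}

For (1), choose an infinite $\lambda<\kappa$ which bounds the size of the signature and the sizes of the conjunctions and disjunctions in $\psi$. Add a set $C$ of $\lambda$ new constants. Let $H$ be the usual set of Henkin axioms $\exists x\,\eta(x)\rightarrow\eta(c_\eta)$, one for each finitary formula $\eta(x)$ of the enlarged signature, chosen so that every structure expands to a model of $H$. List the finitary sentences of the enlarged signature as $\eta_\xi$ for $\xi<\lambda$. For any sentence $\eta$, write $\eta^1$ for $\eta$ and $\eta^0$ for $\neg\eta$.

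Given $\mc{A}\models T$, we define a complete consistent theory $T_{\mc{A}}$. Start with $T\cup H$ together with all the sentences $\gamma^i$, for $\gamma\in\Gamma$ and $i<2$, which are true in $\mc{A}$. At stage $\xi$, add $\eta_\xi$ if it is consistent with what we have so far, and otherwise add $\neg\eta_\xi$. Let $\mc{A}^*$ be the Henkin model of $T_{\mc{A}}$, in which every element is named by a constant from $C$. It is a model of $T$ which agrees with $\mc{A}$ on $\Gamma$. By \eqref{equation:transfer}, it agrees with $\mc{A}$ on $\psi$.

By recursion on $\xi$, we define Boolean combinations $\beta_\xi\in\Lw{\lambda^+}$ of sentences of $\Gamma$ such that, for every $\mc{A}\models T$,
\[ \mc{A}\models\beta_\xi\iff\eta_\xi\in T_{\mc{A}}. \]
Consider the pairs $(D,s)$, where $D$ is a finite set of sentences $\gamma^i$ with $\gamma\in\Gamma$, where $s$ is a finite partial function from $\xi$ to $\{0,1\}$, and where
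\[ T\cup H\cup D\cup\{\eta_\zeta^{s(\zeta)}:\zeta\in\operatorname{dom}s\}\models\neg\eta_\xi. \]
There are at most $\lambda$ such pairs. Let $\beta_\xi$ be the negation of the disjunction, over these pairs, of $\bigwedge D\wedge\bigwedge_{\zeta\in\operatorname{dom}s}\beta_\zeta^{s(\zeta)}$. By compactness and induction, $\beta_\xi$ is as required.

Now translate $\psi$, from the outside in. Replace each existential quantifier by a disjunction over $C$, and each universal quantifier by a conjunction over $C$. Then replace each atomic or negated atomic sentence $\eta_\xi$ by $\beta_\xi$. The result $\psi^\dagger$ is a Boolean combination of sentences of $\Gamma$, and it lies in $\Lw{\lambda^+}\subseteq\Lw{\kappa}$. For every $\mc{A}\models T$,
\[ \mc{A}\models\psi^\dagger\iff\mc{A}^*\models\psi\iff\mc{A}\models\psi. \]

For (2), the set $\Gamma$ is countable. Write $\Gamma(\mc{A})$ for the set of its sentences which are true in $\mc{A}$. Let $X$ consist of the subsets of $\Gamma$ which contain $\Gamma(\mc{A})$ for some countable model $\mc{A}$ of $T$ and $\psi$. Let $Y$ consist of the sets $\Gamma(\mc{B})$ for countable models $\mc{B}$ of $T$ and $\neg\psi$. These sets are analytic, $X$ is closed under supersets, and they are disjoint by \eqref{equation:transfer}. Theorem \ref{theorem:Dyck} gives a positive Borel set $Z$ separating them. Read unions as disjunctions, intersections as conjunctions, and $\{S:\gamma\in S\}$ as $\gamma$. This gives a sentence $\rho$, built from $\Gamma$ by countable conjunctions and disjunctions, which holds in $\mc{A}$ exactly when $\Gamma(\mc{A})\in Z$. So $\rho$ and $\psi$ agree on the countable models of $T$. By the L\"owenheim--Skolem theorem for $\Lw{\omega_1}$, they agree on all models of $T$.
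\end{proof}

\end{document}
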